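\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\val}{\operatorname{val}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thm}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{rmk}{Remark}

\title{On the Saxl Graphs of Primitive Groups of Diagonal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Bases, Saxl graphs, Valencies, Diagonal type groups, Rainbow matchings}

\begin{abstract}
The Saxl graph of a permutation group with base size two joins two points when their pointwise stabiliser is trivial. Burness and Giudici conjectured that, for a primitive group, any two vertices have a common neighbour. Rizzoli and Thomas have refuted this in three of the five O'Nan--Scott types, leaving the almost simple and diagonal types. We study the diagonal type groups, with socle $T^k$. We determine their valencies asymptotically, and we prove the conjecture for all sufficiently large groups except those with top group $A_k$ or $S_k$ and $|T|-7|T|^{3/4}<k<|T|$. We also prove that the Saxl graph of every sufficiently large base-two primitive group of diagonal type has diameter at most three.
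\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$. A set of points is a \emph{base} if only the identity fixes all of them, and $G$ is \emph{base-two} if its smallest bases have two points. The \emph{Saxl graph} $\Sigma(G)$ of such a group, introduced by Burness and Giudici \cite{BG}, has the two-point bases as its edges. This graph is vertex-transitive, and we write $\val(G)$ for its valency.

The main problem on these graphs is the \emph{Burness--Giudici conjecture}, which states that any two vertices have a common neighbour when $G$ is primitive. The conclusion is immediate if $\val(G)>\frac12|\Omega|$, and this was a motivation for the study of valencies by Chen and Huang \cite{CH}. Recently, Rizzoli and Thomas \cite{RT} found infinite families of counterexamples of affine, product and twisted wreath type. In the first two of these families the diameter is exactly three. Two questions remain. Does the conjecture hold in the almost simple and diagonal types, and how large can the diameter be?

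In this paper we address both questions for the diagonal type. Here the socle of $G$ is $T^k$ for a non-abelian simple group $T$, the degree is $|T|^{k-1}$, and $G$ induces a \emph{top group} $P\le S_k$ on the $k$ simple factors. Fawcett \cite{Faw} proved that $G$ is base-two if $P$ does not contain $A_k$. Huang \cite{Hua} completed the classification of the base-two groups, and when $P\ge A_k$ these exist precisely for $3\le k<|T|$.

Our first result gives the valency. The term $o(1)$ tends to $0$ as $|G|\to\infty$.

\begin{theorem}\label{thm val}
Let $G$ be a base-two primitive group of diagonal type, with socle $T^k$ and top group $P$, and put $n=|T|$.
\begin{enumerate}[\rm (i)]
\item If $P\not\ge A_k$, then $\val(G)=(1+o(1))\,|\Omega|$.
\item If $P\ge A_k$, then
\[
\val(G)=(1+o(1))\,\frac{(n-1)!}{(n-k)!}\left(1+\theta\,\frac{k(k-1)}{2(n-k+1)}\right),
\]
where $\theta=1$ if $G\cap S_k=A_k$, and $\theta=0$ otherwise.
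\end{enumerate}
\end{theorem}

Part (i), and the case of fixed $k\ge5$, go back to the probabilistic estimates in \cite{Faw}. We include a short proof of these cases for completeness.

In part (ii), the density $\val(G)/|\Omega|$ tends to $0$ when $k/\sqrt n\to\infty$, and it is exponentially small in $n$ when $k$ is proportional to $n$. So the valency criterion applies to only $O(\sqrt n)$ of the $n-3$ possible values of $k$. Our main theorem proves the conjecture for all but $7n^{3/4}$ of them.

\begin{theorem}\label{thm cn}
Let $G$ be a sufficiently large base-two primitive group of diagonal type, with socle $T^k$ and top group $P$. If $P\not\ge A_k$ or
\[
k\le |T|-7|T|^{3/4},
\]
then any two vertices of $\Sigma(G)$ have a common neighbour.
\end{theorem}

For the diameter we obtain a bound with no restriction on $P$ or $k$.

\begin{theorem}\label{thm diam}
With finitely many exceptions, the Saxl graph of a base-two primitive group of diagonal type has diameter at most $3$. In particular, the diameters of all these graphs are bounded by an absolute constant.
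\end{theorem}

We know of no earlier diameter bound of this kind for the groups whose Saxl graphs are sparse.

\begin{rmk}
The proofs treat a path in $\Sigma(G)$ as a matching problem in the multiplication table of $T$. The link between bases and subsets of $T$ with trivial stabiliser in the holomorph is taken from \cite{Hua}. For Theorem \ref{thm cn} we combine Woolbright's augmentation argument \cite{Woo} with the sampling trick of Munh\'a Correia, Pokrovskiy and Sudakov \cite{CPS}. The new point is that $O(\log n)$ random final choices destroy the stabilisers at both ends of the matching, however the rest of it was chosen. Theorem \ref{thm diam} uses the extension of the Hall--Paige conjecture proved by M\"uyesser and Pokrovskiy \cite{MP}. For related results on sums of three bijections in abelian groups, see Eberhard \cite{Ebe}.
\end{rmk}

Our results fall short of the full conjecture for the diagonal type in two ways. We do not determine the finitely many groups excluded by the size hypothesis. Also, when $P\ge A_k$ and $n-7n^{3/4}<k<n$, we do not decide whether the diameter is $2$ or $3$. By Lemmas \ref{lem paths} and \ref{lem alt} below, the conjecture for $k=n-3$ would imply a positive answer to the following problem.

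\begin{problem}
Let $T$ be a non-abelian simple group of order $n$, and let $x_1,\dots,x_{n-3}\in T$, with repetitions allowed. Are there distinct $y_1,\dots,y_{n-3}\in T$ such that the products $y_ix_i$ are distinct?
\end{problem}

The analogue for abelian groups follows from a theorem of M.~Hall \cite{Hal}. The problem itself is a special case of a conjecture of Aharoni and Berger \cite{AB} on rainbow matchings.

\subsection*{Notation}

Throughout, $T$ is a non-abelian finite simple group of order $n$. Elements of $T^k$ are called \emph{tuples} and are multiplied coordinatewise. The \emph{image} of a tuple is the set of its entries, and a tuple is \emph{injective} if its entries are distinct. The holomorph $\Hol(T)$ is the group of permutations $t\mapsto a\,t^{\varphi}$ of $T$, where $a\in T$ and $\varphi\in\Aut(T)$. We put
\[
s=\lceil 4\log_2 n\rceil .
\]
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, uniformly in all other parameters.

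\section{Preliminaries}

\subsection{Diagonal type groups}

Let $\Omega$ be the set of right cosets of the diagonal subgroup $\{(t,\dots,t)\mid t\in T\}$ in $T^k$, and write $[x]$ for the coset containing $x$. The group $T^k$ acts on $\Omega$ by right multiplication, $\Aut(T)$ acts on all coordinates simultaneously, and $S_k$ permutes the coordinates. Together they generate
\[
W=T^k.(\Out(T)\times S_k).
\]
The stabiliser of $\alpha=[(1,\dots,1)]$ is $W_\alpha=\Aut(T)\times S_k$. A primitive group of diagonal type is a group $G$ with $T^k\le G\le W$ such that either $k=2$, or the image $P$ of $G$ in $S_k$ is primitive.

\begin{thm}[{\cite[Theorem 1]{Hua}}]\label{thm Huang}
A primitive group $G$ of diagonal type is base-two if and only if one of the following holds:
\begin{enumerate}[\rm (i)]
\item $P\not\ge A_k$;
\item $3\le k\le n-3$;
\item $k\in\{n-2,n-1\}$ and $G$ does not contain $S_k$.
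\end{enumerate}
\end{thm}

In particular, we may always assume that $k\ge3$. For the top groups in case (i) we need two facts.

\begin{thm}\label{thm top}
Let $P\le S_k$ be primitive with $P\not\ge A_k$.
\begin{enumerate}[\rm (i)]
\item {\rm(Mar\'oti \cite{Mar})} We have $|P|<50k^{\sqrt k}$.
\item {\rm(Cameron \cite{Cam})} The proportion of subsets of $\{1,\dots,k\}$ with non-trivial stabiliser in $P$ tends to $0$ as $k\to\infty$, uniformly in $P$.
\end{enumerate}
\end{thm}

\subsection{Finite simple groups}

Every finite simple group is $2$-generated, so $|\Hol(T)|\le n^3$. We also use the facts that $n$ is even and $\Out(T)$ is soluble.

\begin{lemma}\label{lem simple}
The following hold, where the estimates $o(n)$ are uniform as $n\to\infty$.
\begin{enumerate}[\rm (i)]
\item Two independent uniformly random elements generate $T$ with high probability.
\item A non-identity element of $\Hol(T)$ has at most $n/2$ fixed points, and it has $o(n)$ fixed points.
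\item Every orbit of $\Aut(T)$ on $T$ has length $o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the theorem of Dixon \cite{Dix}, Kantor and Lubotzky \cite{KL}, and Liebeck and Shalev \cite{LS}.

For (ii), let $h\colon t\mapsto at^\varphi$ be non-trivial and suppose that it has a fixed point. Then $\varphi\ne1$, and the fixed points of $h$ form a coset of the proper subgroup $C_T(\varphi)$. The index $m$ of this subgroup satisfies $m!\ge n$, since $T$ is simple.

For (iii), the orbit of $t$ has length at most $n|\Out(T)|/|C_T(t)|$. If $T=A_m$ with $m>6$, then $|\Out(T)|=2$ and $|C_T(t)|\ge(m-1)/2$. Now let $T$ be of Lie type, with untwisted rank $r$ and field parameter $q$. Then $|\Out(T)|=O(r\log q)$, and the centraliser bounds of Fulman and Guralnick \cite[Section 6]{FG} imply that $|C_T(t)|\ge cq^r/r^3$ for an absolute constant $c>0$. In both cases $|\Out(T)|/|C_T(t)|\to0$.
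\end{proof}

\subsection{Rainbow matchings}

Let $M_1,\dots,M_k$ be matchings in a bipartite graph. They may overlap or coincide. A \emph{rainbow matching} is a family of pairwise disjoint edges $e_i\in M_i$, indexed by a subset of $\{1,\dots,k\}$, and we say that $e_i$ has \emph{colour} $i$. The next lemma is Woolbright's argument \cite{Woo}. We give the proof because his statement concerns Latin squares.

\begin{lemma}\label{lem Woolbright}
If $|M_i|\ge k$ for all $i$, then there is a rainbow matching of size at least $k-\sqrt k$.
\end{lemma}

\begin{proof}
Let $R$ be a rainbow matching of maximum size $r$, put $d=k-r$, and let $c_1,\dots,c_d$ be the unused colours. We construct sets $\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_d\subseteq R$ with $|R_j|\ge jd$ and the following property.
\begin{quote}
For each right vertex $b$ not covered by $R\setminus R_j$, there is a rainbow matching $R^b$ that contains $R\setminus R_j$, covers the same left vertices as $R$, misses $b$, and uses none of the colours $c_{j+1},\dots,c_d$.
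\end{quote}
For $j=0$ we take $R^b=R$.

Suppose that $R_j$ has been constructed, where $j<d$. At most $r-|R_j|$ edges of $M_{c_{j+1}}$ have their right end covered by $R\setminus R_j$, and at most $|R_j|$ have their left end covered by $R_j$. So at least $d$ edges $(a,b)\in M_{c_{j+1}}$ are of neither kind. For such an edge, $a$ is covered by $R$, since otherwise we could add $(a,b)$ to $R^b$. Hence $a$ lies on an edge $(a,b')$ of $R\setminus R_j$.

Let $R_{j+1}$ be obtained by adding these edges $(a,b')$ to $R_j$. There are at least $d$ of them. To obtain $R^{b'}$, start with $R^b$ and replace $(a,b')$ by the edge $(a,b)$ of colour $c_{j+1}$. The matchings constructed earlier still have the required property, so the induction continues. Finally $d^2\le|R_d|\le k$.
\end{proof}

The following is the case $p=1$ of \cite[Theorem 1.1]{MP}. That theorem also has a condition in the abelianisation of the group, which is vacuous here since $T$ is perfect.

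\begin{thm}[M\"uyesser and Pokrovskiy]\label{thm MP}
There is an absolute constant $C$ such that the following holds for all sufficiently large $T$. Let $X,Y,Z\subseteq T$ have the same size, which is at least $n-n/(\log n)^C$. Then there is a bijection $\psi\colon X\to Y$ such that $t\mapsto t\psi(t)$ is a bijection from $X$ to $Z$.
\end{thm}

\section{The Strategy}

From now on, $G$ is a base-two primitive group of diagonal type. We first express adjacency in terms of tuples, and then develop a way to produce tuples with trivial stabiliser.

\subsection{Reduction to tuples}

\begin{definition}
A tuple $x$ is \emph{regular} if $\{\alpha,[x]\}$ is a base for $G$. A subset or multiset of elements of $T$ is \emph{rigid} if it is preserved by no non-identity element of $\Hol(T)$.
\end{definition}

A subset is rigid if and only if its complement is. A multiset is rigid whenever its underlying set is.

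\begin{lemma}\label{lem paths}
The following statements hold.
\begin{enumerate}[\rm (i)]
\item There are exactly $n\val(G)$ regular tuples.
\item Any two vertices have a common neighbour if and only if, for every tuple $x$, there is a tuple $y$ such that $y$ and $yx$ are regular.
\item If every tuple is a product of three regular tuples, then $\Sigma(G)$ has diameter at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex is a set of $n$ tuples, which gives (i). Right multiplication by $x^{-1}$ lies in $G$, so $[x]$ and $[y]$ are adjacent if and only if $yx^{-1}$ is regular. Thus $[y]$ is a common neighbour of $\alpha$ and $[x^{-1}]$ if and only if $y$ and $yx$ are regular. Likewise, if $u,v,w$ are regular, then $\alpha,[w],[vw],[uvw]$ is a walk. Parts (ii) and (iii) now follow by vertex-transitivity.
\end{proof}

An element $(\varphi,\pi)\in W_\alpha$ fixes $[x]$ if and only if, for some $a\in T$, the map $h\colon t\mapsto at^\varphi$ satisfies
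\begin{equation}\label{eq fix}
x_{i^\pi}=x_i^{\,h}\qquad\text{for all } i.
\end{equation}
Any such $h$ preserves the multiset of entries of $x$. This gives the next lemma.

\begin{lemma}\label{lem rigid regular}
If the multiset of entries of $x$ is rigid, then the stabiliser of $[x]$ in $W_\alpha$ consists of the permutations in $S_k$ that fix the tuple $x$. In particular, an injective tuple with rigid image is regular.
\end{lemma}

\begin{lemma}\label{lem alt}
Suppose that $k\ge5$ and $P\ge A_k$, and let $\theta$ be as in Theorem \ref{thm val}.
\begin{enumerate}[\rm (i)]
\item Every rearrangement of a regular tuple is regular.
\item A regular tuple has at least $k-\theta$ distinct entries.
\item A tuple with at least $k-\theta$ distinct entries is regular if its multiset of entries is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Out(T)$ is soluble, the last term of the derived series of $G/T^k$ is $1\times A_k$. Hence $A_k\le G$, and $\theta=0$ if and only if $S_k\le G$. Moreover $[S_k,W]\le T^kA_k\le G$, so $S_k$ normalises $G$. As $S_k$ fixes $\alpha$, this proves (i).

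A tuple with at most $k-2$ distinct entries is fixed by a $3$-cycle or a double transposition. A tuple with exactly $k-1$ distinct entries is fixed by just one non-identity permutation, which is a transposition. Together with Lemma \ref{lem rigid regular}, this proves (ii) and (iii).
\end{proof}

\subsection{Rigid subsets}

We begin with small sets.

\begin{lemma}\label{lem small}
Let $3\le k\le n^{1/10}$. With high probability, a uniformly random tuple $x\in T^k$ is injective and has rigid image.
\end{lemma}

\begin{proof}
The tuple is injective with probability at least $1-k^2/n$. Call a triple $(i,j,l)$ of distinct indices \emph{generating} if $x_i^{-1}x_j$ and $x_i^{-1}x_l$ generate $T$. A given triple is generating with high probability, by Lemma \ref{lem simple}(i). In that case only the identity of $\Hol(T)$ fixes $x_i$, $x_j$ and $x_l$.

Suppose that $x$ is injective and that $1\ne h\in\Hol(T)$ preserves its image. Define $\pi\in S_k$ by \eqref{eq fix}.

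First assume that $k\ge36$. With high probability, the twelve triples
\[
(1,2,3),\ (4,5,6),\ \dots,\ (34,35,36)
\]
are all generating, and then $\pi$ moves at least twelve indices. A cycle of length $\ell\ge2$ contains $\lfloor\ell/2\rfloor\ge\ell/3$ disjoint pairs of the form $(i,i^\pi)$. So there are four disjoint pairs $(i,j)$ with $x_i^h=x_j$. The probability that this occurs for some $h$ and some four pairs is at most
\[
n^3\cdot k^8\cdot n^{-4}\le n^{-1/5}.
\]

Now assume that $k<36$. With high probability $(1,2,3)$ is generating, and then $\pi\ne1$. Since $k\ge3$, the permutation $\pi$ maps some $2$-set $\{i,j\}$ to a different $2$-set $\{i',j'\}$, where $i'=i^\pi$ and $j'=j^\pi$. By \eqref{eq fix}, the elements $x_i^{-1}x_j$ and $x_{i'}^{-1}x_{j'}$ lie in the same orbit of $\Aut(T)$. For fixed indices these two elements are independent and uniform, so this has probability $o(1)$ by Lemma \ref{lem simple}(iii). There are only boundedly many choices of indices, and the result follows.
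\end{proof}

The next lemma shows that a few random points make any set rigid. No assumption is made on the initial set $A$.

\begin{lemma}\label{lem completion}
Let $n$ be sufficiently large and let $A\subseteq T$. Suppose that distinct elements $a_1,\dots,a_s$ of $T\setminus A$ are chosen in turn, with $a_j$ uniformly distributed on a set $Q_j$ determined by the earlier choices. Assume that we always have $|Q_j|\ge\sqrt n$, and that each non-identity element of $\Hol(T)$ fixes at most $|Q_j|/16$ points of $Q_j$. Then
\[
S=A\cup\{a_1,\dots,a_s\}
\]
is rigid with probability at least $1-2/n$.
\end{lemma}

\begin{proof}
Fix $1\ne h\in\Hol(T)$. It suffices to show that $S^h=S$ with probability at most $2\cdot2^{-s}$, because $|\Hol(T)|\le n^3$ and $2^{-s}\le n^{-4}$.

Put $B=\{t\in T\setminus A\mid t^h\in A\}$. If $S^h=S$ then $B\subseteq S\setminus A$, so we may assume that $|B|\le s$. Call an index $j$ \emph{fixed} if $a_j^h=a_j$. Call it \emph{linked} if $a_j\in B$, or if $a_j=a_l^{h^{\pm1}}$ for some $l<j$. Conditional on the earlier choices, $j$ is fixed with probability at most $1/16$, and it is linked with probability at most $3s/\sqrt n\le2^{-8}$.

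Suppose that $S^h=S$, and let $j$ be neither fixed nor linked. Then $a_j^h=a_l$ for some $l>j$, and this index $l$ is linked. Different indices $j$ give different indices $l$. Hence
\[
s\le\#\{\text{fixed indices}\}+2\,\#\{\text{linked indices}\}.
\]
So at least $s/2$ indices are fixed, or at least $s/4$ are linked. Summing over the possible sets of indices, the probability of this is at most
\[
2^s\cdot16^{-s/2}+2^s\cdot(2^{-8})^{s/4}=2\cdot2^{-s}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor rigid}
For $3\le d\le n-3$, a uniformly random $d$-subset of $T$ is rigid with high probability.
\end{corollary}

\begin{proof}
By taking complements we may assume that $d\le n/2$. If $d\le n^{1/10}$, then Lemma \ref{lem small} applies. Otherwise $d\ge s$ for large $n$. Choose the $d$ elements one at a time and condition on the first $d-s$ of them. Each remaining element is uniform on a set of size at least $n/2$. By Lemma \ref{lem simple}(ii), the hypotheses of Lemma \ref{lem completion} hold.
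\end{proof}

\section{Proof of Theorem \ref{thm val}}

By Lemma \ref{lem paths}(i), we need to count the regular tuples.

First assume that $k\le n^{1/10}$. Then $n\to\infty$ as $|G|\to\infty$. By Lemmas \ref{lem rigid regular} and \ref{lem small},
\begin{equation}\label{eq small}
\val(G)=(1+o(1))\,n^{k-1}=(1+o(1))\,|\Omega|.
\end{equation}
As $k^2/n\to0$, this agrees with both parts of the theorem. For the rest of the section we assume that $k>n^{1/10}$, so $k\to\infty$.

\subsection{The case $P\not\ge A_k$}

Let $x$ be a uniformly random tuple. If $x$ is not regular, then \eqref{eq fix} holds for some $(h,\pi)\ne(1,1)$ in $\Hol(T)\times P$.

Fix such a pair with $h\ne1$. The conditions in \eqref{eq fix} on different cycles of $\pi$ are independent. On a cycle of length $1$ they hold with probability at most $1/2$, by Lemma \ref{lem simple}(ii). On a cycle of length $\ell\ge2$ they hold with probability at most $n^{1-\ell}\le2^{-\ell}$. By Theorem \ref{thm top}(i), the pairs with $h\ne1$ therefore contribute a total probability of at most
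\[
n^3|P|\,2^{-k}\le50\,k^{30+\sqrt k}\,2^{-k}=o(1).
\]

Now fix a subset $T_0$ of $T$ of size $n/2$. If \eqref{eq fix} holds with $h=1$ and $\pi\ne1$, then $\pi$ preserves $\{i\mid x_i\in T_0\}$. This is a uniformly random subset of $\{1,\dots,k\}$, so the event has probability $o(1)$ by Theorem \ref{thm top}(ii). This proves part (i).

\subsection{The case $P\ge A_k$}

Here $k\le n-1$ by Theorem \ref{thm Huang}, so $n\to\infty$. The numbers of tuples with exactly $k$ and exactly $k-1$ distinct entries are
\[
I_0=\frac{n!}{(n-k)!}\qquad\text{and}\qquad I_1=\binom k2\frac{n!}{(n-k+1)!}
\]
respectively. We must show that there are $(1+o(1))(I_0+\theta I_1)$ regular tuples. The upper bound is given by Lemma \ref{lem alt}(ii).

If $k\le n-3$, then almost all tuples of each kind have rigid image, by Corollary \ref{cor rigid}. The lower bound then follows from Lemma \ref{lem alt}(iii).

If $k\in\{n-2,n-1\}$, then $\theta=1$ by Theorem \ref{thm Huang}, and $I_0=o(I_1)$. Take a uniformly random tuple with $k-1$ distinct entries. For $k=n-2$, its image is a uniformly random $(n-3)$-subset of $T$. For $k=n-1$, its repeated entry and the two elements it omits form a uniformly random $3$-subset. In each case this subset is preserved by every element of $\Hol(T)$ that preserves the multiset of entries. So the tuple is regular with high probability, by Corollary \ref{cor rigid} and Lemma \ref{lem alt}(iii). This proves part (ii).

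\section{Common Neighbours}

In this section we prove Theorem \ref{thm cn}. We first set aside a small part of the multiplication table in which every element of $T$ is well represented.

\begin{lemma}\label{lem reserve}
For sufficiently large $n$, there are subsets $X,Y\subseteq T$ with $|X|+|Y|\le7n^{3/4}$ such that, for every $t\in T$, the set
\[
E_t=\{a\in X\mid at\in Y\}
\]
has the following properties:
\begin{enumerate}[\rm (i)]
\item $|E_t|\ge8\sqrt n$;
\item each non-identity element of $\Hol(T)$ fixes at most $\sqrt n/4$ points of $E_t$, and at most $\sqrt n/4$ points of $E_tt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each element of $T$ into $X$ with probability $3n^{-1/4}$, and into $Y$ with the same probability, making all $2n$ choices independently. Then $|X|+|Y|$ is binomial with mean $6n^{3/4}$.

For fixed $t$, the events $a\in E_t$ with $a\in T$ are independent and have probability $9n^{-1/2}$. So $|E_t|$ is binomial with mean $9\sqrt n$. By Lemma \ref{lem simple}(ii), we may assume that each non-identity element of $\Hol(T)$ has at most $n/72$ fixed points. Then each quantity in (ii) is binomial with mean at most $\sqrt n/8$.

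By Chernoff's inequality, each required bound fails with probability at most $e^{-c\sqrt n}$, for an absolute constant $c>0$. There are $O(n^4)$ bounds, so they all hold with positive probability.
\end{proof}

\begin{proposition}\label{prop two}
Let $n$ be sufficiently large and let $s\le k\le n-7n^{3/4}$. For every $x\in T^k$ there is $y\in T^k$ such that $y$ and $yx$ are injective and both have rigid image.
\end{proposition}

\begin{proof}
Take $X$ and $Y$ as in Lemma \ref{lem reserve}. In the complete bipartite graph on two copies of $T$, consider the matchings
\[
M_i=\{(a,ax_i)\mid a\notin X,\ ax_i\notin Y\}\qquad(1\le i\le k-s).
\]
Each has size at least $n-|X|-|Y|\ge k$. By Lemma \ref{lem Woolbright}, we can choose $y_i$ for all but at most $\sqrt n$ of these indices, so that the $y_i$ are distinct and lie outside $X$, while the $y_ix_i$ are distinct and lie outside $Y$.

We treat the other indices one at a time, starting with those missed above and ending with $k-s+1,\dots,k$. At index $i$, let $Q_i$ be the set of all $a\in E_{x_i}$ such that $a\ne y_j$ and $ax_i\ne y_jx_j$ for every index $j$ already treated. Choose $y_i$ uniformly from $Q_i$.

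The choices made in the first paragraph exclude no element of $E_{x_i}$, and each later choice excludes at most two. Hence
\[
|Q_i|\ge8\sqrt n-2(\sqrt n+s)\ge5\sqrt n.
\]
So the process can be completed, and both $y$ and $yx$ are injective.

By Lemma \ref{lem reserve}(ii), a non-identity element of $\Hol(T)$ fixes at most one twentieth of the points of $Q_i$, and likewise of $Q_ix_i$. Condition on all but the last $s$ choices. Lemma \ref{lem completion} then applies both to the last $s$ entries of $y$ and to the last $s$ entries of $yx$. Therefore both images are rigid with probability at least $1-4/n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cn}]
If $P\not\ge A_k$ or $k\le n^{1/10}$, then $\val(G)>\frac12|\Omega|$ for large $G$, by Theorem \ref{thm val}(i) and \eqref{eq small}. So any two neighbourhoods meet.

Otherwise $n^{1/10}<k\le n-7n^{3/4}$. Since $k<n$ and $G$ is large, $n$ is large and $k\ge s$. By Proposition \ref{prop two} and Lemma \ref{lem rigid regular}, for each tuple $x$ there is a tuple $y$ such that $y$ and $yx$ are regular. Now apply Lemma \ref{lem paths}(ii).
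\end{proof}

\section{Paths of Length Three}

It remains to consider the values of $k$ close to $n$. In this range, the rearrangements of a single regular tuple suffice.

\begin{proposition}\label{prop three}
Let $n$ be sufficiently large and let $n-7n^{3/4}<k\le n-1$. Let $\mathcal M$ be a multiset of $k$ elements of $T$, at least $k-1$ of which are distinct. Then every $x\in T^k$ can be written as $x=uvw$, where each of $u$, $v$ and $w$ has multiset of entries $\mathcal M$.
\end{proposition}

\begin{proof}
Let $U$ be the underlying set of $\mathcal M$, so that $|T\setminus U|\le8n^{3/4}$. We first choose $u$ so that $u^{-1}x$ is almost injective, and then factorise $u^{-1}x$ exactly.

Apply Lemma \ref{lem Woolbright} to the $k$ matchings $\{(a,a^{-1}x_i)\mid a\in T\}$, each of which has size $n$. For at least $k-\sqrt n$ indices $i$ we obtain distinct elements $a_i$ such that the $a_i^{-1}x_i$ are distinct. Let $J$ be the set of those indices for which $a_i\in U$. Then
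\[
|J|\ge k-\sqrt n-8n^{3/4}\ge n-16n^{3/4}.
\]
Put $u_i=a_i$ for $i\in J$, and use the rest of $\mathcal M$ for the other entries of $u$. Then the entries of $z=u^{-1}x$ indexed by $J$ are distinct.

We now construct $v$ and $w$ with $vw=z$, drawing their entries from two separate copies $\mathcal V$ and $\mathcal W$ of $\mathcal M$. Each entry is deleted from its copy once it has been used. There are three steps.

First we remove repetitions. Suppose that $\mathcal M$ has a repeated element $t$. Since $|J|+|U|>n$, there is $i\in J$ with $t^{-1}z_i\in\mathcal W$. Put $v_i=t$ and $w_i=t^{-1}z_i$. If $t$ still occurs twice in $\mathcal W$, then in the same way there is another index $j\in J$ with $z_jt^{-1}\in\mathcal V$, and we put $v_j=z_jt^{-1}$ and $w_j=t$. After this step, $\mathcal V$ and $\mathcal W$ are sets.

Next we treat the indices $i\notin J$ in turn. Throughout this step, $\mathcal V$ and $\mathcal W$ have size at least $|J|-2>n/2$. Hence $\mathcal V$ meets $z_i\mathcal W^{-1}$, and we can choose $v_i\in\mathcal V$ and $w_i\in\mathcal W$ with $v_iw_i=z_i$.

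Finally, let $Z$ be the set of elements $z_i$ whose indices have not been treated. These indices lie in $J$, so the elements are distinct. Therefore
\[
|\mathcal V|=|\mathcal W|=|Z|\ge n-16n^{3/4}-2.
\]
For large $n$, Theorem \ref{thm MP} pairs the elements of $\mathcal V$ with those of $\mathcal W$ so that each element of $Z$ occurs exactly once as a product. These pairs give the remaining entries of $v$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm diam}]
Let $G$ be sufficiently large. By Theorems \ref{thm cn} and \ref{thm Huang}, we may assume that $P\ge A_k$ and $n-7n^{3/4}<k\le n-1$. In particular, $n$ and $k$ are large.

Since $G$ is base-two, there is a regular tuple. Let $\mathcal M$ be its multiset of entries. By Lemma \ref{lem alt}, at least $k-1$ elements of $\mathcal M$ are distinct, and every tuple with multiset $\mathcal M$ is regular. Proposition \ref{prop three} now shows that every tuple is a product of three regular tuples. So $\Sigma(G)$ has diameter at most $3$ by Lemma \ref{lem paths}(iii).

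For each of the finitely many remaining groups, $\Sigma(G)$ is connected, because its components are blocks for the primitive group $G$. This gives the final assertion.
\end{proof}

\end{document}
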